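# Entanglement negativity of free fermions at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement negativity of free fermions with a Fermi surface is expected to cross over from $\ell^{d-1}\ln\ell$ in the ground state to an area law at finite temperature. Existing formulas for this crossover rely on a replica continuation and leave the area term undetermined. We determine the fermionic negativity of two lattice regions of size $\ell$, complementary or not, with an error $o(\ell^{d-1})$ that is uniform over all temperatures. The result holds in every dimension, and its proof uses no replicas. It consists of an explicit area coefficient and a universal crossover function. In one dimension it proves the conformal formulas on the lattice and fixes their constants. In higher dimensions it proves the conjectured Widom logarithm, corrects the proposed crossover function, and gives the next term in the ground state.

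## 1. Introduction

A Fermi surface leaves a clear mark on entanglement. The ground-state entropies of a region of size $\ell$ grow as $\ell^{d-1}\ln\ell$, with a coefficient given by Widom's formula [1,2]. At a fixed positive temperature, the boundary term is of order $\ell^{d-1}$ [3]. Sobolev [4] joined the two regimes, with a remainder $o(\ell^{d-1}\ln\min(\ell,\beta))$, where $\beta=1/T$; see [5] for recent work at $T=0$. The crossover itself is of order $\ell^{d-1}$ and is hidden in this remainder. For general regions it has been described heuristically, by treating each patch of the Fermi surface as a one-dimensional system [6].

In a mixed state, entropies also count classical correlations. One uses instead the logarithmic negativity $\mathcal E$ of the fermionic partial transpose [7]. Shapourian and Ryu [8] computed it at finite temperature in one dimension by bosonization and replica continuation, in agreement with conformal results [9]. In two dimensions they proposed

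$$
\mathcal E=C_2\,\frac{\ell}{2}\Big[\ln\Big(\frac{\beta}{\pi a}\sinh\frac{\pi\ell}{\beta}\Big)-\frac{\pi\ell}{\beta}\Big],\tag{1}
$$

where $C_2$ is the Widom coefficient and $a$ is a cutoff. Eisler and Zimborás [10] had proposed a Widom-type law for adjacent regions, using the ordinary partial transpose.

Later work includes a replica expansion in charge cumulants [11], the $T^{-2}$ decay at high temperature [12], and pure-state asymptotics [13]. The closest rigorous results for mixed states are due to Matsuda and Gong [14]. They expressed $\mathcal E$ through a twisted characteristic polynomial and derived two-sided bounds, which give an area law for sufficiently mixed states. These bounds become tight only as $T\to\infty$.

In this paper we prove that, uniformly in temperature,

$$
\mathcal E(\ell,\beta)=\ell^{d-1}\Big[\int_\Sigma\sigma(n_x,\beta)\,dS_x+\Phi(\ell/\beta)+o(1)\Big].\tag{2}
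$$

Here $\Sigma$ is the boundary shared by the two regions, and $\sigma$ and $\Phi$ are given in Eqs. (21) and (22). The formula confirms the leading logarithm of (1), but shows that (1) fails at order $\ell$. It also determines the term of order $\ell^{d-1}$ at $T=0$. To our knowledge, this term was not known for general regions and Fermi surfaces even in the pure bipartite case, where $\mathcal E$ is the Rényi entropy of order $1/2$.

Our method is to differentiate with respect to temperature. The derivative involves only a thin shell around the Fermi surface. We show that it equals a sum over chiral one-dimensional systems, up to an error that can be integrated down to $T=0$. The integration constant is found at fixed temperature by Kac's combinatorial method [15]. Related ideas are the differential identities for emerging Fisher–Hartwig singularities [16] and the temperature-flow renormalization group [17].

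Section 2 introduces the model and a determinant formula for $\mathcal E$. Section 3 solves the chiral problem. Section 4 proves (2) in all dimensions and examines its limits. We conclude in Section 5, and four appendices supply the estimates.

## 2. Background and general remarks

We consider a single band on $\mathbb Z^d$ with real-analytic dispersion $\varepsilon(k)$, measured from the chemical potential. We assume $v_k=|\nabla\varepsilon(k)|\neq0$ on the Fermi surface $\mathcal F=\{\varepsilon=0\}$, and write $n_k=\nabla\varepsilon/v_k$ and $d\mu(k)=dS_k/(2\pi)^{d-1}$. In one dimension, surface integrals are sums over points. The covariance matrix $\Gamma=1-2C$ of the thermal state, where $C$ is the correlation matrix, has kernel $\Gamma(x-y)$ and symbol

$$
\gamma(k)=\tanh\big(\beta\varepsilon(k)/2\big).\tag{3}
$$

Let $\Omega_1,\Omega_2\subset\mathbb R^d$ be disjoint open sets with compact Lipschitz boundaries. We take $\Omega_1$ bounded, and $\Omega_2$ either bounded or with bounded complement. The subsystems are $A_1=\mathbb Z^d\cap\ell\overline\Omega_1$ and $A_2=\mathbb Z^d\cap\ell\Omega_2$, with projections $P_1,P_2$. All other sites are traced out.

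The interface $\Sigma=\partial\Omega_1\cap\partial\Omega_2$ has normal $n_x$ pointing into $\Omega_2$. It may have a closed set of edges $\Sigma_0$, whose $r$-neighbourhood has volume $O(r^2)$ as $r\to0$. We assume that, for some $c>0$:

1. $\operatorname{dist}(x,\Omega_2)\ge c\min(1,\operatorname{dist}(x,\Sigma))$ for $x\in\Omega_1$.
2. In the ball of radius $c\min(1,\operatorname{dist}(x,\Sigma_0))$ about $x\in\Sigma\setminus\Sigma_0$, the interface is a real-analytic graph of curvature at most $1/c$, with $\Omega_1$ on one side and $\Omega_2$ on the other.

Examples are a ball or a cube with its complement, and two adjacent boxes. Below, $\lesssim$ hides constants that depend only on $\varepsilon$ and the $\Omega_i$, and $c$ denotes small positive constants of the same kind.

The negativity is $\mathcal E=\ln\operatorname{Tr}|\rho^{\mathsf T_1}|$. For finite subsystems, $\rho^{\mathsf T_1}$ is, up to a unitary conjugation, the unit-trace Gaussian operator with covariance $\Gamma_+=J\Gamma J$, where $J=iP_1+P_2$ [7,8]. We first show that

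$$
\mathcal E=\int_0^\pi\frac{d\varphi}{\pi}\ln|\det(1+U\Gamma)|,\qquad U=e^{i\varphi}P_1-e^{-i\varphi}P_2 .\tag{4}
$$

By Jensen's formula, this is equivalent to the formula of Matsuda and Gong [14], and the same angular average appears in their expression for the rate of change of $\mathcal E$. We include a short derivation.

Restrict all matrices to $A_1\cup A_2$, put $Z=P_1-P_2$, and suppose $\|\Gamma\|<1$. The Gaussian operator is $\det\frac{1+\Gamma_+}{2}$ times the second quantization of

$$
(1-\Gamma_+)(1+\Gamma_+)^{-1}=JZHJ^{-1},\qquad H=2(Z-\Gamma)^{-1}-Z .
$$

The singular values of this matrix are $|h_j|$, where $h_j$ are the eigenvalues of the Hermitian matrix $H$. Hence $e^{\mathcal E}=|\det(Z-\Gamma)|\prod_j\frac{1+|h_j|}{2}$. Equation (4) now follows from

$$
\ln\frac{1+|h|}{2}=\int_0^\pi\frac{d\varphi}{\pi}\ln\Big|h\cos\frac\varphi2-i\sin\frac\varphi2\Big|,\qquad
(Z-\Gamma)\Big(H\cos\frac\varphi2-i\sin\frac\varphi2\Big)=(1+\Gamma U)e^{-i\varphi Z/2}.
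$$

It extends to $\|\Gamma\|=1$ by continuity.

Put $s=\sin\varphi$. For any Hermitian contraction $\Gamma$ and any function $U$ with values in $\{0,e^{i\varphi},-e^{-i\varphi}\}$, define

$$
G[U]=(1+U\Gamma)^{-1}U,\qquad \|G[U]\|\le 1/s.\tag{5}
$$

The bound holds because $G$ is the inverse of $\Gamma+U^{-1}$ on the support of $U$, where $\operatorname{Im}U^{-1}=-s$. Since $(1+U\Gamma)^{-1}=1-G\Gamma$, two such resolvents satisfy

$$
G'-G=(1-G'\Gamma')(U'-U)(1-\Gamma G)-G'(\Gamma'-\Gamma)G.\tag{6}
$$

Now set

$$
V=P_1\Gamma P_2+P_2\Gamma P_1,\qquad G_0=G[UP_1]+G[UP_2],\qquad X=G-G_0=-GVG_0 .
$$

By Jensen's formula, (4) vanishes for the block-diagonal part of $\Gamma$. Subtracting that part gives

$$
\mathcal E=\int_0^\pi\frac{d\varphi}{\pi}\,L,\qquad L=\ln|\det(1+VG_0)|=-\ln|\det(1-VG)| .\tag{7}
$$

The two forms of $L$ imply $|L|\le\sum_j\ln(1+s_j(V)/s)$, where $s_j(V)$ are the singular values of $V$. As $V$ has rank at most $2|A_1|$, dominated convergence extends (7) to infinite $A_2$, with $\mathcal E$ defined as the limit over finite truncations. It also shows that $\mathcal E$ is continuous at $\beta=\infty$. Using $\ln(1+x)\le\sqrt x$ and Appendix B, we obtain

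$$
|L|\le s^{-1/2}\sum_js_j(V)^{1/2},\qquad \sum_js_j(V)^{1/2}\lesssim\ell^{d-1}\ln\big(2+\min(\ell,\beta)\big).\tag{8}
$$

Finally, let a dot denote $\beta\partial_\beta$. Differentiating (7) and using $\operatorname{tr}(\dot VG_0)=0$ gives

$$
\dot L=\operatorname{Re}\operatorname{tr}(\dot\Gamma X).\tag{9}
$$

## 3. Free fermions in one dimension

We first state the result for a chain with two Fermi points of speed $v$. Put $b=\beta v$ and $\Lambda_b(x)=\ln(1-e^{-2\pi|x|/b})$. For adjacent intervals with a fixed ratio of lengths,

$$
\mathcal E=\sigma(\beta)+\tfrac14\big[\Lambda_b(\ell_1)+\Lambda_b(\ell_2)-\Lambda_b(\ell_1+\ell_2)\big]+o(1).\tag{10}
$$

For an interval and its complement,

$$
\mathcal E=2\sigma(\beta)+\tfrac12\Lambda_b(\ell)+o(1).\tag{11}
$$

The errors are uniform in $\beta$. Writing $\Gamma^m(y)$ for the kernel of the $m$-th power of $\Gamma$, the contribution of one cut is

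$$
\sigma(\beta)=\sum_{m\ge1}\frac{(-1)^{m+1}}{m^2}\sum_{y\ge1}y\,|\Gamma^m(y)|^2 .\tag{12}
$$

At low temperature $\sigma=\frac14\ln\beta+\text{const}+o(1)$, and (10) and (11) become the infinite-chain formulas of [8].

These statements are the case $d=1$ of the theorem in Section 4. In this section we solve the continuum problem on which its proof rests.

### 3.1 Review of the chiral determinant

The counting statistics of a chiral fermion is Gaussian, a fact familiar from bosonization [18]. We derive it in the operator form that we need.

On $L^2(\mathbb R)$ let $p=-i\partial_x$, $C_b=(1+e^{bp})^{-1}$ and $\Gamma_b=1-2C_b$. Away from $x=0$,

$$
C_b(x)=\frac{1}{2ib\sinh(\pi x/b)},\qquad K_b(x):=|C_b(x)|^2=-\frac{\Lambda_b''(x)}{4\pi^2}.\tag{13}
$$

A dot now means $b\partial_b$. One checks directly that $|\dot K_b(x)|\lesssim b^{-2}e^{-|x|/b}$ and $\int_0^\infty x\dot K_b\,dx=1/4\pi^2$.

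For a bounded function $w$, define $\mathcal T_w=1-C_b+e^wC_b$. When it is invertible, set

$$
Y_w=(1-C_b)\mathcal T_w^{-1}=(1+e^we^{-bp})^{-1}.
$$

By the Paley–Wiener theorem, the domain of $e^{-bp}$ is the Hardy space of the strip $0<\operatorname{Im}z<b$. On it, $e^{-bp}$ acts as the shift $F(x)\mapsto F(x+ib)$.

Let $w$ be smooth and compactly supported. The function

$$
g_b(z)=\frac1{2ib}\int w(y)\coth\frac{\pi(y-z)}{b}\,dy\tag{14}
$$

is bounded and analytic in the strip. Its boundary values obey $g_b(x)-g_b(x+ib)=w(x)$, and $\operatorname{Re}g_b(x)=w(x)/2$ if $w$ is real. Therefore $e^{g_b}e^{-bp}e^{-g_b}=e^we^{-bp}$. Whenever $\mathcal T_{w_0}$ is invertible, so is $\mathcal T_{w_0+w}$, and

$$
Y_{w_0+w}=e^{g_b}Y_{w_0}e^{-g_b}.\tag{15}
$$

Compare two temperatures $b$ and $b'$. The difference $\mathcal T_{\alpha w}-\mathcal T'_{\alpha w}=(e^{\alpha w}-1)(C_b-C_{b'})$ is trace class, because both factors decay rapidly in their respective variables [19, Ch. 4]. Using (15) with $w_0=0$,

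$$
\partial_\alpha\ln\det\big(\mathcal T_{\alpha w}\mathcal T_{\alpha w}'^{-1}\big)
=\operatorname{tr}\big[w\,(e^{\alpha g_b}C_be^{-\alpha g_b}-e^{\alpha g_{b'}}C_{b'}e^{-\alpha g_{b'}})\big].
$$

The operator in round brackets has a continuous kernel, with diagonal

$$
\frac{\alpha}{2\pi i}\,\partial_x(g_b-g_{b'})=-\alpha\int w(y)\,(K_b-K_{b'})(x-y)\,dy .
$$

Integrating over $0\le\alpha\le1$, and then differentiating in $b$ at $b'=b$, we find

$$
\operatorname{tr}\big[(e^w-1)\dot C_b\mathcal T_w^{-1}\big]=-\frac12\iint w(x)w(y)\dot K_b(x-y)\,dx\,dy .\tag{16}
$$

### 3.2 Temperature derivative of the negativity

Let the subsystems be disjoint bounded measurable sets $I_1,I_2\subset\mathbb R$. The substitution $e^w=(1-U)/(1+U)$ gives $G=\frac12\mathcal T_w^{-1}(1-e^w)$, where

$$
w=\Big(\tau-\frac{i\pi}2\Big)1_{I_1}+\Big(-\tau-\frac{i\pi}2\Big)1_{I_2},\qquad \tau=\ln\tan\frac\varphi2 .\tag{17}
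$$

Appendix A extends (16) to such step functions. Its left side is then $\operatorname{tr}(\dot\Gamma_bG)$. Subtracting the contributions of $I_1$ and $I_2$ alone leaves the cross term,

$$
\operatorname{tr}(\dot\Gamma_bX)=\Big(\tau^2+\frac{\pi^2}4\Big)\int_{I_1}\!dx\int_{I_2}\!dy\,\dot K_b(x-y).\tag{18}
$$

The angular average of the prefactor is $\pi^2/2$.

Appendix A also shows that there is an absolute exponent $q\in(2,4]$ such that

$$
\|G[U]\|_{L^q\to L^q}\lesssim s^{-3}\tag{19}
$$

for all $b$ and all measurable subsystems, bounded or not. It is essential below that $q$ does not depend on $\varphi$.

### 3.3 Tripartite and bipartite geometries

For adjacent intervals, (13) shows that the angular average of (18) is

$$
\tfrac18\,b\partial_b\big[\ln b+\Lambda_b(\ell_1)+\Lambda_b(\ell_2)-\Lambda_b(\ell_1+\ell_2)\big].
$$

For the bipartite geometry, we place one such neighbour on each side of $I_1$ and let $\ell_2\to\infty$. This gives $\frac14b\partial_b[\ln b+\Lambda_b(\ell)]$. Summing over the two Fermi points reproduces the low-temperature derivatives of (10) and (11). It remains to justify the continuum approximation and to find the integration constant.

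## 4. Free fermions in higher dimensions

From now on $d\ge1$ is arbitrary. The Widom coefficient of the interface is

$$
C_d=\frac14\int_{\mathcal F}d\mu(k)\int_\Sigma dS_x\,|n_x\cdot n_k| .\tag{20}
$$

The area coefficient is

$$
\begin{aligned}
\sigma(n,\beta)&=\sum_{m\ge1}\frac{(-1)^{m+1}}{2m^2}\sum_{y\in\mathbb Z^d}|n\cdot y|\,|\Gamma^m(y)|^2\\
&=\frac1{4\pi}\int_{\mathbb R}\frac{dt}{t^2}\int\frac{d^dk}{(2\pi)^d}\,D\big(\gamma(k),\gamma(k+tn)\big),
\end{aligned}\tag{21}
$$

where

$$
D(x,y)=\sum_{m\ge1}\frac{(-1)^{m+1}}{m^2}(x^m-y^m)^2=\int_x^y\!\!\int_x^y\frac{du\,du'}{1+uu'} .
$$

The two lines of (21) agree by Parseval's identity and $\int|e^{ita}-1|^2t^{-2}dt=2\pi|a|$.

To define the crossover function, let

$$
\omega(h)=\operatorname{vol}\{x\in\Omega_1:x+h\in\Omega_2\},\qquad \omega_0(h)=\int_\Sigma(h\cdot n_x)_+\,dS_x .
$$

Then $\omega-\omega_0=O(|h|^2)$. Indeed, for small $h$ the contributing points lie within $O(|h|)$ of $\Sigma$, and those within $O(|h|)$ of the edges have volume $O(|h|^2)$. At the other points, the shift changes the signed distance to $\Sigma$ by $h\cdot n_x+O(|h|^2)$. We may therefore define

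$$
\Phi(\lambda)=\frac18\int_{\mathcal F}d\mu(k)\int_{\mathbb R}dr\,\big[\omega(rn_k)-\omega_0(rn_k)\big]\frac{(\pi\lambda/v_k)^2}{\sinh^2(\pi\lambda r/v_k)},\tag{22}
$$

which is $O(1/\lambda)$. We also set $\Psi(\lambda)=\Phi(\lambda)-\frac12C_d\ln\lambda$.

**Theorem.** *Under the assumptions of Section 2,*

$$
\lim_{\ell\to\infty}\ \sup_{0<\beta<\infty}\Big|\frac{\mathcal E(\ell,\beta)}{\ell^{d-1}}-\int_\Sigma\sigma(n_x,\beta)\,dS_x-\Phi(\ell/\beta)\Big|=0 .\tag{23}
$$

*The limits $\Psi(0)$ and $\kappa=\lim_{\beta\to\infty}\big[\int_\Sigma\sigma\,dS-\frac12C_d\ln\beta\big]$ exist, and in the ground state*

$$
\mathcal E(\ell,\infty)=\ell^{d-1}\big[\tfrac12C_d\ln\ell+\kappa+\Psi(0)+o(1)\big].\tag{24}
$$

The proof occupies the next three subsections. We will use the identity

$$
\ell^{d-1}\beta\partial_\beta\Psi(\ell/\beta)=\frac{\pi^2}{2}\int_{\mathcal F}d\mu(k)\int_{\mathbb R}dr\,\ell^d\,\omega(rn_k/\ell)\,\dot K_{\beta v_k}(r),\tag{25}
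$$

which follows from (22) and $\int_0^\infty r\dot K_b\,dr=1/4\pi^2$. Since $\omega(h)\lesssim\min(|h|,1)$, it gives $|\lambda\Psi'(\lambda)|\lesssim\min(1,\lambda)$. In particular, $\Psi(0)$ exists.

### 4.1 Fixed temperature

Let $\beta\le\beta_0$, so that $\|\Gamma\|\le\rho_0<1$. We expand the logarithm in (7) in powers of $\Gamma$. By telescoping, the term of order $j$ is at most $\rho_0^{j-1}\|V\|_1$, and $\|V\|_1=O(\ell^{d-1})$ by (8). We may therefore take $\ell\to\infty$ term by term.

Since $L$ is even in $\varphi$, we can average over the full circle. This keeps the products with equally many factors $P_1$ and $P_2$:

$$
\mathcal E=\sum_{m\ge1}\frac{(-1)^{m+1}}{2m}\sum_{y_1,\dots,y_{2m-1}}N_\ell(y)\prod_{j=0}^{2m-1}\Gamma(y_j-y_{j+1}).\tag{26}
$$

Here $y_0=y_{2m}=0$. The number $N_\ell(y)$ counts the sites $x$ for which $m$ of the points $x+y_0,\dots,x+y_{2m-1}$ lie in $A_1$ and the other $m$ lie in $A_2$.

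Let $S_{(0)}\le\dots\le S_{(2m-1)}$ be the heights $S_j=n_x\cdot y_j$ in increasing order. Appendix C shows that

$$
\ell^{1-d}N_\ell(y)\to\int_\Sigma\big(S_{(m)}-S_{(m-1)}\big)\,dS_x .\tag{27}
$$

Moreover $N_\ell(y)\lesssim\ell^{d-1}(1+\max|y_j|)^d$, while $\Gamma(y)$ decays exponentially, uniformly for $\beta\le\beta_0$. The limit thus passes through the sum over $y$.

We next use two classical identities for the partial sums $S_0=0,\dots,S_N$ of $N$ real numbers taken in uniformly random order. First, $S_{(j)}$ has the law of $\max_{i\le j}S_i+\min_{i\le N-j}(S_{j+i}-S_j)$ [20]. Second, $\langle\max_{i\le j}S_i\rangle=\sum_{i=1}^j\langle(S_i)_+\rangle/i$ [15]. Together they give

$$
\langle S_{(j)}\rangle=\sum_{i=1}^{j}\frac{\langle(S_i)_+\rangle}{i}-\sum_{i=1}^{N-j}\frac{\langle(-S_i)_+\rangle}{i}.
$$

For $N=2m-1$, it follows that $\langle S_{(m)}-S_{(m-1)}\rangle=\langle|S_m|\rangle/m$.

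The weight in (26) is symmetric in the first $2m-1$ steps, so we may replace the integrand of (27) by $|n_x\cdot y_m|/m$. Summing over the other points produces $|\Gamma^m(y_m)|^2$. Hence

$$
\ell^{1-d}\mathcal E(\ell,\beta)\to\int_\Sigma\sigma(n_x,\beta)\,dS_x\quad\text{uniformly for }\beta\le\beta_0 .\tag{28}
$$

### 4.2 Reduction to chiral modes

Put $\theta=\frac12-\frac1q$ and $\delta=\theta/(12d+20)$. We show that, for large $\beta\le\ell^{1+\delta}$ and $s\ge\beta^{-\delta}$,

$$
\ell^{1-d}\dot L=\frac2{\pi^2}\Big(\tau^2+\frac{\pi^2}4\Big)\,\beta\partial_\beta\Psi(\ell/\beta)+O(\beta^{-\theta/4}).\tag{29}
$$

**Momentum decomposition.** With $\eta(t)=\frac t2\operatorname{sech}^2\frac t2$, Eq. (9) reads

$$
\dot L=\operatorname{Re}\int\frac{d^dk}{(2\pi)^d}\,\eta(\beta\varepsilon(k))\,Q(k),\qquad Q(k)=\sum_{x,y}e^{-ik\cdot x}X(x,y)e^{ik\cdot y}.\tag{30}
$$

The weight satisfies $\int|\eta(\beta\varepsilon)|\,d^dk\lesssim1/\beta$.

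Identify lattice functions with functions on $\mathbb R^d$ that are constant on unit cells. Then $Q=\langle1,\tilde X1\rangle$, where $\tilde X$ is built from the multiplier $\tilde\Gamma=\gamma(k+p)$ and the cellwise constant function $\tilde U$.

For $|\varepsilon(k)|\le\beta^{-1/2}$, let $k'$ be the nearest point of $\mathcal F$, and put $t=\beta\varepsilon(k)$ and $b=\beta v_{k'}$. We compare $Q$ with $Q^c=\langle1,X^c1\rangle$, which is built from the sets $\ell\Omega_i$ and the multiplier

$$
\Gamma^c=\tanh\frac{t+b\,n_{k'}\cdot p}{2}.
$$

Since $|k-k'|\lesssim\beta^{-1/2}$, Taylor's theorem gives

$$
|\tilde\Gamma(p)-\Gamma^c(p)|^2\lesssim\min(1,\beta|p|^2)\lesssim\operatorname*{avg}_{|h|\le\sqrt\beta}|e^{ip\cdot h}-1|^2 .\tag{31}
$$

**Localization.** Tile space by cubes of side $\xi=\lceil\beta/s\rceil$, with indicators $\chi_z$, $z\in\mathbb Z^d$. Let $d_z$ be the distance of cube $z$ from $\ell\,\partial\Omega_1$, in units of $\xi$. By Appendix B, both $\tilde X$ and $X^c$ obey

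$$
\|\chi_zX\chi_{z'}\|\lesssim s^{-2}e^{-c(|z-z'|+d_z+d_{z'})}.\tag{32}
$$

In particular, $\langle1,X1\rangle=\sum_{z,z'}\langle\chi_z,X\chi_{z'}\rangle$ converges absolutely.

Let $f$ be the indicator of the cubes with $d_z\le\beta^\delta$. Since $\ell\ge\beta^{1-\delta}$, their volume is at most a constant times

$$
\beta^{d\delta}\xi(\xi+\ell)^{d-1}\lesssim\mathcal N:=\beta^{1+3d\delta}\ell^{d-1}.
$$

By (32), both $|Q|$ and $|Q^c|$ are $O(s^{-2}\mathcal N)$, for all $k$ and $t$. Replacing $1$ by $f$ changes them by $O(s^{-2}\mathcal Ne^{-c\beta^\delta})$.

**Comparison.** Let $G=G[U]$ be any of the three resolvents that make up $X^c$. Put $\psi=Gf$ and $\zeta=f-\Gamma^c\psi$. The operator $\Gamma^c$ acts separately on each line parallel to $n_{k'}$, where it is $\Gamma_b$ conjugated by a phase. Thus (19) and Fubini's theorem give $\|\zeta\|_q\lesssim s^{-3}\mathcal N^{1/q}$.

Suppose $U'$ differs from $U$ only within distance $O(\sqrt\beta)$ of the boundaries. That layer has volume $O(\mathcal N\beta^{-1/2})$, so Hölder's inequality gives

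$$
\|(U'-U)\zeta\|_2\lesssim s^{-3}\beta^{-\theta/2}\mathcal N^{1/2}.\tag{33}
$$

We apply this first to a translate $U_h$ with $|h|\le\sqrt\beta$. The corresponding translate of $\psi$ is $\psi_h=G[U_h]f_h$, and $\|f_h-f\|_2^2\lesssim\mathcal N\beta^{-1/2}$. Equations (6) and (33) yield

$$
\|\psi_h-\psi\|_2\lesssim s^{-4}\beta^{-\theta/2}\mathcal N^{1/2}.
$$

By (31), the same bound holds for $\|(\tilde\Gamma-\Gamma^c)\psi\|_2$.

Now apply (6) and (33) with $U'=\tilde U$ and $\Gamma'=\tilde\Gamma$. This gives $\|(\tilde G-G)f\|_2\lesssim s^{-5}\beta^{-\theta/2}\mathcal N^{1/2}$. By the choice of $\delta$,

$$
|Q-Q^c|\lesssim s^{-5}\beta^{-\theta/2}\mathcal N\le\beta^{1-\theta/4}\ell^{d-1}.\tag{34}
$$

Replacing $Q$ by $Q^c$ in (30) therefore costs $O(\beta^{-\theta/4}\ell^{d-1})$.

**Sum over lines.** In the shell, $d^dk=(1+O(|t|/\beta))\,dS_{k'}\,dt/b$. The Jacobian correction contributes $O(\beta^{-2}s^{-2}\mathcal N)$, and the region $|t|>\sqrt\beta$ is exponentially suppressed. Both are within the error in (29). The remaining term is the real part of

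$$
\int_{\mathcal F}d\mu(k')\int_{\mathbb R}\frac{dt}{2\pi b}\,\eta(t)\,Q^c .
$$

If $\Omega_2$ is bounded, $Q^c$ is an integral over the lines parallel to $n_{k'}$. On each line, the $t$ integral is the momentum representation of the trace (18). Integrating (18) over the lines gives

$$
\int\frac{dt}{2\pi b}\,\eta(t)\,Q^c=\Big(\tau^2+\frac{\pi^2}4\Big)\int_{\mathbb R}dr\,\ell^d\omega(rn_{k'}/\ell)\,\dot K_b(r).
$$

If $\Omega_2$ is unbounded, we truncate it. The resolvents converge strongly and (32) is uniform in the truncation, so the identity persists. Comparison with (25) proves (29).

### 4.3 Integration down to zero temperature

Define

$$
R(\ell,\beta)=\ell^{1-d}\mathcal E-\Phi(\ell/\beta)-\tfrac12C_d\ln\beta=\ell^{1-d}\mathcal E-\Psi(\ell/\beta)-\tfrac12C_d\ln\ell .
$$

The second form is meaningful at $\beta=\infty$. Put $\beta_1=\ell^{1+\delta}$.

First let $\beta\le\beta'\le\min(2\beta,\beta_1)$, with $\beta$ large. For $s\ge\beta^{-\delta}$ we integrate (29). The remaining angles contribute $O(\beta^{-\delta/2}\ln\beta)$ to $\ell^{1-d}\mathcal E$, by (8). They contribute $O(\beta^{-\delta}\ln^2\beta)$ to the average of the prefactor in (29), whose full average is one. Hence

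$$
|R(\ell,\beta')-R(\ell,\beta)|\lesssim\beta^{-\delta/3}.\tag{35}
$$

For $\beta\ge\beta_1$ a cruder estimate suffices. Each of the functions $U$, $UP_1$, $UP_2$ equals a constant $U_\infty$ outside a ball of radius $O(\ell)$. Let $W$ be its difference from $U_\infty$, and put $M=1-\Gamma G[U_\infty]$, a Fourier multiplier of norm at most $2/s$. Two applications of (6) give

$$
G-G[U_\infty]=M\big[W-W\Gamma(1-G\Gamma)W\big]M .
$$

The terms $G[U_\infty]$ cancel in $X$. If $\chi$ is the indicator of the ball, then

$$
|\dot L|\lesssim s^{-1}\max\|\chi M\dot\Gamma M\chi\|_1\lesssim s^{-3}\ell^d\int|\dot\gamma|\,d^dk\lesssim s^{-3}\ell^d/\beta ,
$$

where the maximum is over the three cases. We use this bound for $s\ge\ell^{-\delta/4}$ and (8) otherwise. Since $\Psi$ is Lipschitz,

$$
|R(\ell,\beta)-R(\ell,\beta_1)|\lesssim\ell^{-\delta/9},\qquad\beta_1\le\beta\le\infty .\tag{36}
$$

Summing (35) over successive doublings of $\beta$ and adding (36), we obtain

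$$
\sup_{\beta_0\le\beta\le\infty}|R(\ell,\beta)-R(\ell,\beta_0)|\lesssim\beta_0^{-\delta/9}\qquad(\ell\ge\beta_0,\ \beta_0\text{ large}).\tag{37}
$$

At fixed $\beta$, (28) shows that $R(\ell,\beta)\to\kappa(\beta):=\int_\Sigma\sigma\,dS-\frac12C_d\ln\beta$. By (37), $\kappa(\beta)$ is Cauchy as $\beta\to\infty$, so the limit $\kappa=\kappa(\infty)$ exists. Furthermore,

$$
\limsup_{\ell\to\infty}\ \sup_{\beta_0\le\beta\le\infty}|R(\ell,\beta)-\kappa(\beta)|\lesssim\beta_0^{-\delta/9}.
$$

For $\beta\le\beta_0$, the difference tends to zero uniformly, by (28) and $\Phi=O(1/\lambda)$. Letting $\beta_0\to\infty$ proves (23) and (24). ∎

### 4.4 Limiting cases

**The Widom law.** The function $\Phi$ is bounded for $\lambda\ge1$, and $\Psi$ is bounded for $\lambda\le1$. Thus, for $1\le\beta\le\infty$,

$$
\mathcal E=\tfrac12C_d\,\ell^{d-1}\ln\min(\ell,\beta)+O(\ell^{d-1}).\tag{38}
$$

Only the shared boundary enters the logarithm. This includes adjacent regions at $T=0$, whose joint state is mixed.

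**High temperature.** If $h(y)$ are the hopping amplitudes, then

$$
\sigma=\frac{\beta^2}{8}\sum_y|n\cdot y|\,|h(y)|^2+O(\beta^4),
$$

consistent with [12,14]. Since $D(x,y)\ge\frac12(x-y)^2$, the coefficient $\sigma$ is positive at every finite temperature unless $\varepsilon$ is constant along $n$. This absence of sudden death was anticipated in [8], and it also follows from the lower bound of [14].

**Shape dependence of the crossover.** Let $\Omega_1$ be convex and $\Omega_2$ its exterior. Let $l_k(y)$ be the length of the chord parallel to $n_k$ at transverse position $y$. Then $\omega(rn_k)=\int dy\,\min(|r|,l_k(y))$, where $y$ runs over the projection of $\Omega_1$. Equation (22) becomes

$$
\Phi(\lambda)=\frac14\int_{\mathcal F}d\mu(k)\int dy\,\ln\big(1-e^{-2\pi\lambda\,l_k(y)/v_k}\big).\tag{39}
$$

This is the counterpart for the negativity of the heuristic entropy formulas in [6].

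For the unit square, $\omega-\omega_0=-|h_1h_2|$ when $|h|\le1$. Using $\int r^2K_b\,dr=b/12\pi$, we find

$$
\Phi(\lambda)=-\frac1{48\lambda}\int_{\mathcal F}dS_k\,v_k\,|n_{k,1}n_{k,2}|+O(e^{-c\lambda}),\qquad\lambda\to\infty .\tag{40}
$$

Equation (1) corresponds instead to $\Phi=\frac12C_2\ln(1-e^{-2\pi\lambda})$, which decays exponentially. No choice of cutoff or effective velocity reconciles the two. The difference comes from the short chords near the corners.

**Charge fluctuations.** Let $N_i$ be the particle number in $A_i$. Appendix D shows that, as $\ell,\beta\to\infty$ at any relative rate, with $\beta=\infty$ allowed,

$$
\mathcal E=-\frac{\pi^2}2\langle N_1N_2\rangle_c+c_*C_d\,\ell^{d-1}+o(\ell^{d-1}).\tag{41}
$$

The constant is independent of the dimension, the band and the geometry:

$$
c_*=\frac1{2\pi^2}\iint_{\mathbb R^2}\frac{D(\tanh x,\tanh y)-\frac{\pi^2}8(\tanh x-\tanh y)^2}{(x-y)^2}\,dx\,dy .\tag{42}
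$$

The first term of (41) is the leading term of Tang's replica expansion [11]. At order $\ell^{d-1}$, the entire correction to it is thus fixed by the single number $c_*$.

## 5. Conclusions

We have determined the negativity of a lattice Fermi gas through order $\ell^{d-1}$, from $T=0$ to $T=\infty$, for bipartite and tripartite geometries. The full band structure enters only through the local coefficient $\sigma$. The crossover function $\Phi$ depends only on the regions, the Fermi surface and the Fermi velocity. At low temperature, (41) allows the negativity to be obtained to this order from a single charge covariance.

The proof covers one translation-invariant band on the infinite lattice. It does not cover the finite rings and open chains also treated in [8]. It also excludes Fermi surfaces through van Hove points, such as that of the half-filled square lattice. These cases, along with several bands and terms below order $\ell^{d-1}$, are natural next problems.

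## Appendix A. Bounds on the chiral resolvent

Let $w$ be smooth and compactly supported, with $-\pi/2\le\operatorname{Im}w\le0$ and $|\operatorname{Re}w|\le|\tau|$.

Suppose first that $\operatorname{Re}w=0$. Then $\mathcal T_w=\frac12(1+e^w)(1+iu\Gamma_b)$, where $u=-\tan(\operatorname{Im}w/2)\in[0,1]$. With $B=\sqrt u\,\Gamma_b\sqrt u$,

$$
(1+iu\Gamma_b)^{-1}=1-i\sqrt u\,(1-iB)(1+B^2)^{-1}\sqrt u\,\Gamma_b .
$$

On $L^2$, the norm of $B^2-\frac12$ is at most $\frac12$. On $L^4$, it is bounded by an absolute constant, by the Mikhlin multiplier theorem for $\tanh(bp/2)$. The Riesz–Thorin theorem therefore provides an absolute $q\in(2,4]$ for which this norm is at most $1$ on $L^q$. Writing $1+B^2=\frac32+(B^2-\frac12)$, we see that $\mathcal T_w^{-1}$ and $Y_w$ are uniformly bounded on $L^2$ and $L^q$.

We restore $\operatorname{Re}w$ by means of (15). The conjugating factors have modulus $e^{\pm\operatorname{Re}w/2}$, so $\|Y_w\|\lesssim e^{|\tau|}$ on both spaces. Since $\mathcal T_w^{-1}=Y_w+e^{-w}(1-Y_w)$ and $s=1/\cosh\tau$,

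$$
\|\mathcal T_w^{-1}\|\lesssim s^{-2},\qquad\|\mathcal T_w^{-1}(1-e^w)\|\lesssim s^{-3}.
$$

Finally, approximate (17) almost everywhere by smooth $w_j$ obeying the same constraints. The limit $\mathcal T_w$ is invertible by (5), so $\mathcal T_{w_j}^{-1}\to\mathcal T_w^{-1}$ strongly on $L^2$. Fatou's lemma gives (19).

If $I_1$ and $I_2$ are bounded, choose all $w_j$ supported in one interval, with indicator $\chi$. Since $\chi\dot C_b$ is trace class, strong convergence lets us pass to the limit in (16).

## Appendix B. Locality and singular values

**Proof of (32).** We use the Combes–Thomas argument [21]. Conjugation by $e^{a\cdot x}$ replaces $p$ by $p+ia$ in a multiplier. For $\beta\ge1$ and $|a|\le c/\beta$, this changes $\tilde\Gamma$ and $\Gamma^c$ by $O(\beta|a|)$ in norm. For $|a|\le c/\xi$ the change is at most $s/2$, so the conjugated resolvents have norm at most $2/s$. Hence

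$$
\|\chi_z\Gamma\chi_{z'}\|\lesssim e^{-c|z-z'|},\qquad\|\chi_zG\chi_{z'}\|\lesssim s^{-1}e^{-c|z-z'|}.
$$

The block $\chi_zV\chi_{z'}$ vanishes unless one cube meets each subsystem, and in that case $d_z+d_{z'}\lesssim1+|z-z'|$. Multiplying the blocks in $X=-GVG_0$ gives (32).

**Proof of (8).** The functional $\nu(B)=\sum_js_j(B)^{1/2}$ is subadditive, and $\nu(ABA')\le\|A\|^{1/2}\|A'\|^{1/2}\nu(B)$. We use the cell decomposition of Birman and Solomyak; see [22] for both.

Let $\chi$ be the indicator of a cube of side $b\ge1$, centred at $x_0$. Divide the Brillouin zone into cells of side comparable to $1/b$. On a cell centred at $k_0$, expand $e^{i(k-k_0)\cdot(x-x_0)}$ in its Taylor series. This writes $\chi\,1_{\rm cell}(p)$ as a sum of rank-one operators with factorially decreasing norms, so $\nu(\chi1_{\rm cell}(p))\lesssim1$. For any symbol with $|u(k)|\lesssim e^{-b|\varepsilon(k)|}$, it follows that

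$$
\nu(\chi\,u(p))\lesssim\sum_{\rm cells}\sup|u|^{1/2}\lesssim b^d\int e^{-b|\varepsilon|/2}\,d^dk\lesssim b^{d-1}.\tag{43}
$$

Let $\gamma_b$ denote (3) at inverse temperature $b$. Take $u=\gamma_{b'}-\gamma_b$, with $1\le b\le\ell$ and $b\le b'\le2b$. The shifted symbol $u(k+ia)$ satisfies the same hypothesis for $|a|\le c/b$. Conjugating by $e^{a\cdot x}$, we get for cubes of side $b$

$$
\nu(\chi_z\,u(p)\,\chi_{z'})\lesssim b^{d-1}e^{-c|z-z'|}.
$$

Sum over the pairs in which the first cube meets $A_1$ and the second meets $A_2$. The sum of $e^{-c|z-z'|}$ over these pairs is $O((\ell/b)^{d-1})$, so $\nu(P_1u(p)P_2)\lesssim\ell^{d-1}$.

The same argument with unit cubes applies to $u=\gamma_\beta$ when $\beta\le1$. For $u=\gamma_\beta-\gamma_\ell$ with $\ell\le\beta\le\infty$, cover $A_1$ by $O(1)$ cubes of side $\ell$ and use (43) directly. Every $\gamma_\beta$ is a sum of $O(\ln(2+\min(\ell,\beta)))$ pieces of these three types, which proves (8).

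## Appendix C. Counting lattice points near the interface

Fix $y_0,\dots,y_{2m-1}$. Call a point of $\Sigma\setminus\Sigma_0$ regular if, near it, each function $n_x\cdot(y_i-y_j)$ is positive, negative, or identically zero. By analyticity, the other points of $\Sigma$ form a compact set of zero area.

Sites counted by $N_\ell(y)$ lie within $O(1)$ of $\ell\Sigma$. Since $\partial\Omega_1$ is Lipschitz, a small neighbourhood of the irregular set contributes an arbitrarily small multiple of $\ell^{d-1}$. We discard it and divide the rest of $\Sigma$ into small patches with piecewise smooth boundaries, on each of which the order of the heights $n_x\cdot y_j$ is fixed.

Consider a patch and a difference $e=y_i-y_j$. If $n_x\cdot e>0$, lines in direction $e$ cross the patch only from $\Omega_1$ to $\Omega_2$. If $n_x\cdot e\equiv0$, the patch is ruled in direction $e$, and such lines do not cross it. Membership of $x+y_j$ in $A_1$ is therefore monotone in the height.

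Let $y_-$ and $y_+$ have heights $S_{(m-1)}$ and $S_{(m)}$, and put $e=y_+-y_-$. A site $x$ is counted exactly when $x+y_-\in A_1$ and $x+y_+\in A_2$. If $n_x\cdot e\equiv0$, this never happens. Otherwise it happens once on each chain $x+\mathbb Ze$ passing through the dilated patch.

These chains project onto a periodic subset of $e^\perp$ with density $|e|$, counted with multiplicity. The projected patch has area $\ell^{d-1}\int(n_x\cdot e)\,dS_x/|e|$. The count is therefore $\ell^{d-1}\int n_x\cdot e\,dS_x+o(\ell^{d-1})$. Summing over patches proves (27).

## Appendix D. Relation to the charge covariance

By Wick's theorem,

$$
\mathcal V:=-\frac{\pi^2}2\langle N_1N_2\rangle_c=\frac{\pi^2}{16}\operatorname{tr}V^2,\qquad\dot{\mathcal V}=\frac{\pi^2}8\operatorname{tr}(\dot\Gamma V).
$$

The proof of the theorem applies with $X$ replaced by $\frac{\pi^2}8V$, with $s=1$, and without the angular integral:

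- The operator $V$ obeys (32), by Appendix B.
- Passing to unit cells, or translating by $|h|\le\sqrt\beta$, changes $P_if$ by $O(\mathcal N^{1/2}\beta^{-1/4})$ in $L^2$. Together with (31), this gives (34).
- On a line, $|\Gamma_b(x)|^2=4K_b(x)$. Hence $\frac{\pi^2}8\operatorname{tr}(\dot\Gamma_bV)=\frac{\pi^2}2\int_{I_1}\!\int_{I_2}\dot K_b$, which is the angular average of (18).
- We have $|\operatorname{tr}(\dot\Gamma V)|\lesssim\ell^d/\beta$, because $P_1$ and one of $P_2$, $1-P_2$ have rank $O(\ell^d)$.
- The fixed-temperature limit is the case $m=1$ of Section 4.1.

Thus $\mathcal V$ satisfies (23) with the same $\Phi$, and with $D(x,y)$ replaced by $\frac{\pi^2}8(x-y)^2$. Let $\tilde D$ be the difference of these two functions. After substituting $t=u/\beta$ in (21), the difference of the area coefficients is

$$
\frac1{4\pi}\int_{\mathbb R}\frac{du}{u^2}\ \beta\!\int\frac{d^dk}{(2\pi)^d}\,\tilde D\big(\gamma(k),\gamma(k+un/\beta)\big).\tag{44}
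$$

The function $\tilde D$ is Hölder continuous of order $\frac12$, since $D=2\operatorname{Li}_2(-xy)-\operatorname{Li}_2(-x^2)-\operatorname{Li}_2(-y^2)$. It vanishes at the four corners of $[-1,1]^2$, because $D(1,-1)=\pi^2/2$. Therefore

$$
|\tilde D(\tanh x,\tanh y)|\lesssim\operatorname{sech}x+\operatorname{sech}y .
$$

For bounded $|x-y|$, the integral form of $D$ also gives $|\tilde D(\tanh x,\tanh y)|\lesssim(x-y)^2\operatorname{sech}^2x$.

The $u$ integrand in (44) is thus dominated by a multiple of $\min(1,u^{-2})$. Using $x=\beta\varepsilon(k)/2$ as the coordinate normal to $\mathcal F$, and $y=x+uv_k\,n\cdot n_k/2$, we find that (44) tends to

$$
\frac{c_*}4\int_{\mathcal F}d\mu(k)\,|n\cdot n_k|
$$

as $\beta\to\infty$. Integration over $\Sigma$ gives (41).
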